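\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lm}[subsubsection]{Lemma}
\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Def}[subsubsection]{Definition}
\newtheorem{Rem}[subsubsection]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection} \nc{\sssec}{\subsubsection} \nc{\on}{\operatorname}
\nc{\cB}{\mathcal B} \nc{\cF}{\mathcal F} \nc{\cL}{\mathcal L}
\nc{\cO}{\mathcal O} \nc{\cP}{\mathcal P} \nc{\cR}{\mathcal R}
\nc{\cS}{\mathcal S} \nc{\cT}{\mathcal T} \nc{\cX}{\mathcal X}
\nc{\cY}{\mathcal Y}
\renewcommand{\gg}{\mathfrak g} \nc{\gp}{\mathfrak p} \nc{\gq}{\mathfrak q}
\nc{\OO}{\mathbb O} \nc{\A}{\mathbb A}
\nc{\Gm}{\mathbb G_m} \nc{\Ga}{\mathbb G_a}
\nc{\Bun}{\on{Bun}} \nc{\Gr}{\on{Gr}} \nc{\Spec}{\on{Spec}}
\nc{\Res}{\on{Res}} \nc{\act}{\on{act}} \nc{\pr}{\on{pr}}
\nc{\RG}{\on{R\Gamma}} \nc{\rH}{\on{H}} \nc{\ev}{\mathit{ev}}
\nc{\iso}{\,\widetilde\to\,} \nc{\QED}{$\square$}

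\begin{document}
\title{Fourier coefficients and Hecke functors on $Shv(\Bun_G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lysenko proved that Hecke functors preserve the category of sheaves on $\Bun_G$
whose Fourier coefficients attached to a given nilpotent orbit vanish. We give a
short proof of this theorem, which treats all orbits and all reductive groups at
once. It consists of adding a level structure at one point of the curve and
interchanging two integrations.
\end{abstract}
\maketitle

\section{Introduction}

\sssec{} A nilpotent orbit $\OO$ in the Lie algebra of a reductive group $G$
determines a family of Fourier coefficients of automorphic forms on $G$, cf.
\cite{GRS, Gi}. Lysenko \cite{L} carried this construction over to sheaves on
$\Bun_G$. The sheaves for which these coefficients vanish form a subcategory
$\cF_{\OO}\subset Shv(\Bun_G)$, and intersections of such subcategories make up
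his filtration on $Shv(\Bun_G)$. His main theorem (\cite{L}, Theorem~2.1.11) is
the stability of $\cF_{\OO}$ under Hecke functors.

The proof in (\cite{L}, Sections~3--5) is the only one we know of. It transfers
the Hecke functor by adjunction to a Drinfeld compactification with poles at a
point, and stratifies this ind-stack. The restrictions to the strata are then
controlled by Whittaker categories, defined through groupoids at auxiliary points
of the curve. Even and odd orbits need separate arguments, and the
compactification has to be modified unless $[G,G]$ is simply-connected.

\sssec{} For functions the statement is immediate, because a Fourier coefficient
is an integral of left translates and a Hecke operator is an integral of right
translates. We show that the two integrals can be interchanged for sheaves as
well.

Once a finite level structure is added, the Hecke correspondence over the domain
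$\cB$ of the Fourier integral becomes a product $\cB\times Z$, with $Z$ a
projective subscheme of the affine grassmannian. We integrate over $\cB$ first.
By the Iwasawa decomposition, at each point of $Z$ the result is either a Fourier
coefficient of the original sheaf or zero (Lemma~\ref{Lm_key}), and the theorem
follows. No compactification, stratification or Whittaker category is needed. The
parity of $\OO$ enters only when we unwind the definition of $\cF_{\OO}$, and we
use nothing from \cite{L} except definitions.

\sssec{} The ingredients have appeared before. The alternative in
Lemma~\ref{Lm_key} is the classical reason why an unramified Whittaker function
is supported on dominant coweights \cite{CS}. Its geometric form goes back to
(\cite{FGV}, Lemma~6.2.8), and it is the condition of positive conductor in
(\cite{L}, Section~4.1.13). For the regular orbit, level structures and
uniformization at a point are used in the study of Whittaker sheaves and
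coefficients in \cite{Ga, FR, NT}.

\ssec{Conventions}

\sssec{} Our setting is that of \cite{L}. Thus $G$ is a connected reductive group
over an algebraically closed field $k$, whose characteristic $p$ is zero or very
good for $G$, and $X$ is a smooth projective connected curve with canonical
bundle $\Omega$. We fix any of the constructible sheaf theories of
(\cite{AGKRRV}, Section~1.1.1), with coefficient field $e$, and omit Tate twists.
For a scheme $S$ of finite type, $Shv(S)$ is the ind-completion of the category
of constructible complexes. Base change and the projection formula for
$f_!, f^*,\otimes$ are used freely. By a \emph{fibre} of a sheaf we mean its
$*$-fibre at a $k$-point.

The next lemma is clear for constructible complexes. As our sheaves are only
ind-constructible, we include a proof in Section~\ref{Sect_fibres}.

\begin{Lm}\label{Lm_fibres}
Let $S$ be an algebraic stack locally of finite type. If all the fibres of
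$A\in Shv(S)$ vanish, then $A=0$.
\end{Lm}

\sssec{}\label{Sect_facts} Fix $y\in X(k)$. Let $\cO=k[[t]]$ be the completed
local ring at $y$, and put $F=k((t))$, $D=\Spec\cO$, $D^*=\Spec F$. For a smooth
affine algebraic group $H$ we regard $H(\cO)$ as a group scheme and $H(F)$ as a
group ind-scheme. Let $H_n$ be the kernel of $H(\cO)\to H(\cO/t^n)$. The
following classical facts will be used.
\begin{itemize}
\item[(a)] (Gluing, \cite{BL}.) For a $k$-algebra $R$, an $H$-torsor on $X_R$ is
the same as an $H$-torsor on $(X-y)_R$, an $H$-torsor on $\Spec R[[t]]$, and an
isomorphism between them over $R((t))$.
\item[(b)] (Iwasawa decomposition.) If $P\subset G$ is parabolic, every $k$-point
of $\Gr_G=G(F)/G(\cO)$ has a representative in $P(F)$. This is the valuative
criterion of properness for $G/P$.
\item[(c)] (Rosenlicht, see \cite{Br}.) A homogeneous space of a smooth connected
unipotent algebraic group over $k$ is isomorphic to an affine space.
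\end{itemize}

\section{Main result}

\ssec{Fourier coefficients}

\sssec{} Let $\OO\subset\gg=\on{Lie}G$ be a nilpotent orbit, and
$\gg=\oplus_i\,\gg_i$ a Jacobson--Morozov grading attached to an element of
$\OO$. Let $P$ be the parabolic subgroup with Lie algebra
$\oplus_{i\ge 0}\,\gg_i$, and $M$ its Levi subgroup with Lie algebra $\gg_0$. For
$i\ge 1$ the root subgroups of weight $\ge i$ generate a normal subgroup
$U^i\subset P$. Each $U^i/U^{i+1}$ is a vector group, on which $P$ acts linearly
through $M$. Put
$$
V=U^2,\qquad V'=U^3,\qquad E=V/V'.
$$
The orbit is called even if $\gg_1=0$, in which case $P/V=M$, and odd otherwise.

A torsor $\cP$ on $X$ under $P$, $P/V'$ or $M$ gives a vector bundle $E_{\cP}$.
Call a map $s: E_{\cP}\to\Omega$ \emph{generic} if its value at the generic point
of $X$ belongs to the open $M\times\Gm$-orbit in $E^*$.

\sssec{} For $\OO$ odd, let $\cY$ be the stack of pairs $(\bar\cP,s)$ with
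$\bar\cP\in\Bun_{P/V'}$ and $s: E_{\bar\cP}\to\Omega$ generic. For $\OO$ even,
let $\cY$ be the stack of pairs $(\cP_M,s)$ with $\cP_M\in\Bun_M$ and $s$
generic, and write $\bar\cP$ for the $P/V'$-torsor induced from $\cP_M$. These
are the stacks $\cY^0_P$ and $\cY^0_M$ of \cite{L}.

In both cases let $a:\cX\to\cY$ be the stack of points of $\cY$ together with an
$E_{\bar\cP}$-torsor $\cT$ on $X$. Twisting $\bar\cP$ by $\cT$ gives a map
$\act:\cX\to\Bun_{P/V'}$. The class of $s_*\cT$ in $\rH^1(X,\Omega)=k$ gives a
map $\ev:\cX\to\A^1$. With $\gp:\Bun_P\to\Bun_{P/V'}$ and $\gq:\Bun_P\to\Bun_G$
the natural maps, put
$$
\cR(K)=(a,\ev)_!\act^*\gp_!\gq^*K\in Shv(\cY\times\A^1),
\qquad K\in Shv(\Bun_G).
$$
Let $\pr:\cY\times\A^1\to\cY$ be the projection.

If $p>0$, the Fourier transform of $\gp_!\gq^*K$ over $\cY$ is, up to a shift,
$\pr_!(\cR(K)\otimes\cL_{\psi})$, where $\cL_{\psi}$ is the Artin--Schreier sheaf
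on $\A^1$ attached to a nontrivial character $\psi$. If $p=0$, \cite{L}
prescribes the Kirillov model of (\cite{GL}, Appendix~A) without writing a
formula. Explicitly, in that model one keeps the variable in $\A^1$, and the
transform is the class of the $\Gm$-equivariant sheaf $\cR(K)$ modulo sheaves
that are also equivariant under translations of $\A^1$. So (\cite{L},
Definition~2.1.8) reads as follows.

\begin{Def}\label{Def_F}
The full subcategory $\cF_{\OO}\subset Shv(\Bun_G)$ consists of those $K$ for
which
\begin{itemize}
\item $\pr_!(\cR(K)\otimes\cL_{\psi})=0$, if $p>0$;
\item $\cR(K)$ lies in the essential image of $\pr^*$, if $p=0$.
\end{itemize}
\end{Def}

\ssec{Hecke functors}

\sssec{}\label{Sect_reglue} Let $\cP$ be an $H$-torsor on $X$ with a section
$\epsilon$ over $D$, and let $g\in H(F)$. By (a), there is a unique $H$-torsor
$\cP^g$ which equals $\cP$ over $X-y$ and for which $\epsilon g$ is a section
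over $D$. It depends only on $gH(\cO)$. If $\cP^g$ is equipped with the section
$\epsilon g$, then $(\cP^g)^{g'}=\cP^{gg'}$.

\sssec{}\label{Sect_Hecke} Let $Z\subset\Gr_G$ be a $G(\cO)$-stable projective
subscheme containing the base point, and $\cS$ a $G(\cO)$-equivariant complex on
$Z$. Choose $n\ge 1$ such that $G_n$ acts trivially on $Z$. Let
$r:\Bun_{G,n}\to\Bun_G$ be the stack of $G$-torsors with a section over
$\cO/t^n$. Regluing defines a map $\mu:\Bun_{G,n}\times Z\to\Bun_G$.

The part of the Hecke stack at $y$ bounded by $Z$ is
$\Bun_{G,n}\times^{G(\cO/t^n)}Z$. Its two maps $h_1,h_2$ to $\Bun_G$ are induced
by $r$ and $\mu$, and $e\boxtimes\cS$ descends to a complex $\tilde\cS$ on it.
The Hecke functor is $\rH_{\cS}(K)=h_{1!}(h_2^*K\otimes\tilde\cS)$. By base
change,
\begin{equation}\label{eq_Hecke}
r^*\rH_{\cS}(K)\iso\pr_{1!}(\mu^*K\otimes\pr_2^*\cS).
\end{equation}
The left and right Hecke functors attached to representations of $\check G$
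(\cite{BG}, Section~3.2.4) are direct sums of functors of this form, and
$\cF_{\OO}$ is closed under direct sums. So the following is (\cite{L},
Theorem~2.1.11).

\begin{Thm}\label{Thm_main}
For every $\OO$, $y$ and $\cS$ as above one has
$\rH_{\cS}(\cF_{\OO})\subset\cF_{\OO}$.
\end{Thm}

\section{Proof of Theorem~\ref{Thm_main}}

We first restate Definition~\ref{Def_F} in terms of fibres, in a form which is
the same for all $\OO$ and $p$. The theorem is proved in
Section~\ref{Sect_interchange}.

\ssec{Fibres of the Fourier transform}

\sssec{} By a \emph{kernel} we mean the sheaf $\cL_{\psi}$ if $p>0$, and any of
the complexes $\cL_c=(j_c)_*e$ if $p=0$. Here $c\in k$, and
$j_c:\A^1-\{c\}\to\A^1$ is the inclusion. A translate of a kernel is isomorphic
to a kernel, and every kernel $\cL$ satisfies
\begin{equation}\label{eq_kernel}
\RG_c(\A^1,\cL)=0.
\end{equation}
For $\cL_c$ this is dual to the fact that restriction to $c$ is an isomorphism
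$\RG(\A^1,e)\iso e$.

\sssec{} For a $P$-torsor $\cP$ on $X$, the twisted form $V_{\cP}$ of $V$ is the
group scheme of automorphisms of $\cP$ inducing the identity on $\cP/V$. Let
$\Bun_V^{\cP}$ be the stack of $V_{\cP}$-torsors on $X$. Twisting $\cP$
identifies it with the fibre of $\Bun_P\to\Bun_{P/V}$ over $\cP/V$, whence a map
$q_{\cP}:\Bun_V^{\cP}\to\Bun_G$.

Given $s:E_{\cP}\to\Omega$, pushing torsors forward along
$V_{\cP}\to E_{\cP}\to\Omega$ defines $\ev_{\cP,s}:\Bun_V^{\cP}\to\A^1$. For a
kernel $\cL$ put
$$
C_{\cL}(\cP,s,K)=\RG_c(\Bun_V^{\cP},\;q_{\cP}^*K\otimes\ev_{\cP,s}^*\cL).
$$

\begin{Lm}\label{Lm_criterion}
An object $K\in Shv(\Bun_G)$ lies in $\cF_{\OO}$ if and only if
$C_{\cL}(\cP,s,K)=0$ for all $\cP\in\Bun_P(k)$, all generic
$s:E_{\cP}\to\Omega$ and all kernels $\cL$.
\end{Lm}

\begin{proof}
Write $\cR=\cR(K)$, and $\cR_{\eta}$ for its restriction to $\eta\times\A^1$. We
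claim that $K\in\cF_{\OO}$ if and only if the complex
\begin{equation}\label{eq_fibre}
\RG_c(\A^1,\cR_{\eta}\otimes\cL)
\end{equation}
vanishes for all $\eta\in\cY(k)$ and all kernels $\cL$. For $p>0$ this is
Lemma~\ref{Lm_fibres}. For $p=0$ let $\star$ be the $!$-convolution along $\A^1$.
The triangle $\delta_0[-2]\to e\to\cL_0$ on $\A^1$ gives a triangle
$$
\cR[-2]\to\pr^*\pr_!\cR\to\cR\star\cL_0 .
$$
So $\cR$ comes from $\cY$ if $\cR\star\cL_0=0$, and the converse holds by
(\ref{eq_kernel}). The fibre of $\cR\star\cL_0$ at $(\eta,c)$ is
(\ref{eq_fibre}) with $\cL=\cL_c$, and Lemma~\ref{Lm_fibres} gives the claim.

Let $\bar\cP$ and $s$ be given by $\eta$. As $\rH^2$ of a vector bundle on $X$
vanishes, $\bar\cP$ lifts to a $P$-torsor $\cP$. The map $\act$ identifies
$a^{-1}(\eta)$ with the fibre of $\Bun_{P/V'}\to\Bun_{P/V}$ over $\cP/V$, and the
base change of this fibre under $\gp$ is $\Bun_V^{\cP}$. Hence (\ref{eq_fibre})
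is $C_{\cL}(\cP,s,K)$.

For $\OO$ odd all pairs $(\cP,s)$ with $s$ generic arise in this way. For $\OO$
even at least $(\cP_0,s)$ does, where $\cP_0$ is induced from the $M$-torsor
$\cP/V$. Now $\Bun_V^{\cP}$ and $\Bun_V^{\cP_0}$ are the same fibre of
$\Bun_P\to\Bun_M$, and on it
$\ev_{\cP_0,s}=\ev_{\cP,s}+\ev_{\cP_0,s}(\cP)$. So passing from $\cP_0$ to $\cP$
only translates the kernel.
\end{proof}

\ssec{Interchanging the integrals}\label{Sect_interchange}

\sssec{} Let $Z,\cS,n$ be as in Section~\ref{Sect_Hecke}. Fix a kernel $\cL$, a
torsor $\cP\in\Bun_P(k)$ and a generic $s:E_{\cP}\to\Omega$. Write $\cP_G$ for
the induced $G$-torsor. Choose a section $\epsilon$ of $\cP$ over $D$; it
identifies $V_{\cP}$ with $V$ and $E_{\cP}$ with $E$ over $D$. Let
$\Gamma\subset V(F)$ be the group functor of sections of $V_{\cP}$ over $X-y$.
Consider the quotient stack
$$
\cB=\Gamma\backslash V(F)/V_n .
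$$
By (\ref{eq_unif}) below with $g=1$, it is a $V(\cO/t^n)$-torsor over
$\Bun_V^{\cP}$, hence algebraic.

The character
$$
\chi: V(F)\to E(F)\xrightarrow{\;s\;}F\,dt\xrightarrow{\Res}\Ga
$$
is trivial on $\Gamma$ by the residue theorem, and on $V(\cO)$ because $s$ is
regular. So it descends to a map $\chi:\cB\to\A^1$. Since $V_n\subset G_n$ acts
trivially on $Z$, and $\Gamma$ acts by automorphisms of $\cP_G|_{X-y}$, we also
have a map
$$
\phi:\cB\times Z\to\Bun_G,\qquad (v,gG(\cO))\mapsto\cP_G^{vg}.
$$
Let $\phi_g:\cB\to\Bun_G$ be its restriction to a $k$-point $gG(\cO)$ of $Z$.

For $g\in P(F)$ the torsors $\cP^g$ and $\cP$ agree over $X-y$. Thus $s$ may be
viewed as a generic map $s^g:E_{\cP^g}\to\Omega$, possibly with a pole at $y$.

\begin{Lm}\label{Lm_key}
Let $g$ be a $k$-point of $P(F)$ with $gG(\cO)\in Z$, and let
$K\in Shv(\Bun_G)$ be arbitrary. If $s^g$ is regular at $y$, then
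$$
\RG_c(\cB,\phi_g^*K\otimes\chi^*\cL)
$$
is a shift of $C_{\cL}(\cP^g,s^g,K)$. If $s^g$ has a pole at $y$, this complex is
zero.
\end{Lm}

We deduce the theorem first, and prove the lemma in Section~\ref{Sect_key}.

\sssec{End of the proof of Theorem~\ref{Thm_main}} Let $K\in\cF_{\OO}$. By
Lemma~\ref{Lm_criterion}, we have to show that $C_{\cL}(\cP,s,\rH_{\cS}(K))=0$.
By Lemma~\ref{Lm_key} with $g=1$, this complex is a shift of
\begin{equation}\label{eq_goal}
\RG_c(\cB,\phi_1^*\rH_{\cS}(K)\otimes\chi^*\cL).
\end{equation}
The section $\epsilon v$ of $\cP_G^v$, taken modulo $t^n$, depends only on
$vV_n$. So it lifts $\phi_1$ to a map $\cB\to\Bun_{G,n}$, and the pull-back of
$\mu$ to $\cB\times Z$ is $\phi$. By (\ref{eq_Hecke}), base change and the
projection formula, (\ref{eq_goal}) becomes
$$
\RG_c\bigl(\cB\times Z,\;\phi^*K\otimes(\chi^*\cL\boxtimes\cS)\bigr)
\iso\RG_c(Z,W\otimes\cS),
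$$
where $W=\pr_{2!}(\phi^*K\otimes\pr_1^*\chi^*\cL)\in Shv(Z)$.

By (b), each $k$-point of $Z$ is of the form $gG(\cO)$ with $g\in P(F)$. By
Lemma~\ref{Lm_key}, the fibre of $W$ at this point is either zero or a shift of
$C_{\cL}(\cP^g,s^g,K)$ with $s^g$ regular and generic. The latter complex
vanishes by Lemma~\ref{Lm_criterion}. Therefore $W=0$ by Lemma~\ref{Lm_fibres}.
\QED

\sssec{Proof of Lemma~\ref{Lm_key}}\label{Sect_key} The group scheme $V_{\cP^g}$
equals $V_{\cP}$ over $X-y$, and its sections over $D$ form the subgroup
$J=gV(\cO)g^{-1}$ of $V(F)$. It is an iterated extension of vector bundles, so
its torsors on the affine schemes $(X-y)_R$ and $\Spec R[[t]]$ are trivial for
any $k$-algebra $R$. Hence (a), applied to $P$ and $P/V$, gives
\begin{equation}\label{eq_unif}
\Bun_V^{\cP^g}\iso\Gamma\backslash V(F)/J .
\end{equation}
Here $v\in V(F)$ corresponds to the torsor $\cT_v$ having a section $\tau$ over
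$X-y$ such that $\tau v$ is a section over $D$. The twist of $\cP^g$ by $\cT_v$
is identified by $\tau$ with $\cP$ over $X-y$, and has the section $\epsilon vg$
over $D$. So it is $\cP^{vg}$. If $s^g$ is regular, the $\Omega$-torsor induced
from $\cT_v$ is glued by means of the image of $v$ in $F\,dt$, so its class in
$\rH^1(X,\Omega)=k$ is $\chi(v)$.

As $G_n$ fixes the point $gG(\cO)$ and $g$ normalizes $V(F)$, we have
$$
g^{-1}V_n\,g\subset G(\cO)\cap V(F)=V(\cO),
$$
that is, $V_n\subset J$. We obtain a projection $\pi:\cB\to\Bun_V^{\cP^g}$, and
by the previous paragraph $\phi_g=q_{\cP^g}\circ\pi$. Thus
\begin{equation}\label{eq_projection}
\RG_c(\cB,\phi_g^*K\otimes\chi^*\cL)\iso
\RG_c(\Bun_V^{\cP^g},\;q_{\cP^g}^*K\otimes\pi_!\chi^*\cL),
\end{equation}
and it remains to compute $\pi_!\chi^*\cL$.

Put $Q=J/V_n$. For $m$ large $V_n$ contains $gV_mg^{-1}$, so $Q$ is a homogeneous
space of the smooth connected unipotent group $J/gV_mg^{-1}\iso V(\cO/t^m)$. By
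(c), it is an affine space. The base change of $\pi$ under an $S$-point $v$ of
$V(F)$ is $S\times Q$, mapping to $\cB$ by $z\mapsto vz$. So $\pi$ is smooth with
fibre $Q$, and the trace map gives $\pi_!e\iso e[-2\dim Q]$.

Suppose $s^g$ is regular. Then $\chi=\ev_{\cP^g,s^g}\circ\pi$, so
$$
\pi_!\chi^*\cL\iso\ev_{\cP^g,s^g}^*\cL[-2\dim Q],
$$
and (\ref{eq_projection}) is $C_{\cL}(\cP^g,s^g,K)[-2\dim Q]$.

Suppose $s^g$ has a pole. Then the $\cO$-submodule $s(g\cdot E(\cO))$ of $F\,dt$
is not contained in $\cO\,dt$, so $s(g\cdot w)=dt/t$ for some $w\in E(\cO)$.
Choose a section $\iota:E\to V$ of the map of varieties $V\to E$, for instance by
ordering the root subgroups of weight $2$. The map $\sigma:\A^1\to J$,
$\sigma(b)=g\,\iota(bw)\,g^{-1}$, satisfies $\chi(\sigma(b))=b$. Let
$Q_0\subset Q$ be the zero locus of $\chi$. Then $(b,z)\mapsto\sigma(b)z$ is an
isomorphism $\A^1\times Q_0\iso Q$, under which the function $z\mapsto\chi(vz)$
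on $Q$ becomes $(b,z)\mapsto\chi(v)+b$. So every fibre of $\pi_!\chi^*\cL$ is
isomorphic to
$$
\RG_c(\A^1,\cL)\otimes\RG_c(Q_0,e),
$$
which is zero by (\ref{eq_kernel}). Hence $\pi_!\chi^*\cL=0$, and
(\ref{eq_projection}) vanishes. \QED

\begin{Rem} The point $y$ may be allowed to move. For $K\in\cF_{\OO}$ the Hecke
functor of a representation of $\check G$ produces an object of
$Shv(X\times\Bun_G)$, whose restriction to each $y\times\Bun_G$ lies in
$\cF_{\OO}$ by the theorem. As in the proof of Lemma~\ref{Lm_criterion}, the
vanishing of the Fourier transform is tested on fibres. So the transform of this
object vanishes over the whole of $X\times\cY$.
\end{Rem}

\ssec{Proof of Lemma~\ref{Lm_fibres}}\label{Sect_fibres}

\sssec{} We may take $S$ to be a reduced affine scheme of finite type with
$\dim S>0$. An object of $Shv(S)$ all of whose perverse cohomology sheaves vanish
is zero, because $\on{RHom}(C,-)$ has finite cohomological amplitude for every
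constructible $C$ (cf. \cite{AGKRRV}, Section~1.1). So let $A'$ be a perverse
cohomology sheaf of $A$; we show that $A'=0$.

For a nonzero function $f$ on $S$, let $i$ be the inclusion of its zero locus and
$j$ that of the complement. By noetherian induction we may assume $i^*A=0$ for
all such $f$, that is, $j_!j^*A\iso A$. Since $j$ is affine, $j_!j^*$ is t-exact.
Hence $j_!j^*A'\iso A'$, and in particular all the fibres of $A'$ vanish. By the
same exactness, $j_!j^*A_0\to A_0$ is injective for every constructible subobject
$A_0\subset A'$. In other words, ${}^p\!\rH^{-1}(i^*A_0)=0$ for all $f$.

This forces $A_0$ to have finite support. Otherwise, near some point $A_0$ would
be a shifted nonzero local system on a smooth subvariety of positive dimension.
For $f$ restricting to a local coordinate on this subvariety, $i^*A_0[-1]$ would
be perverse and nonzero near that point, a contradiction. As $A'$ is the union of
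its constructible subobjects, it is a direct sum of skyscraper sheaves. Its
fibres vanish, so $A'=0$. \QED

\begin{thebibliography}{AGKRRV}

\bibitem[AGKRRV]{AGKRRV} D. Arinkin, D. Gaitsgory, D. Kazhdan, S. Raskin,
N. Rozenblyum, Y. Varshavsky, \emph{The stack of local systems with restricted
variation and geometric Langlands theory with nilpotent singular support},
arXiv:2010.01906.

\bibitem[BL]{BL} A. Beauville, Y. Laszlo, \emph{Un lemme de descente},
C. R. Acad. Sci. Paris S\'er. I Math. 320 (1995), 335--340.

\bibitem[BG]{BG} A. Braverman, D. Gaitsgory, \emph{Geometric Eisenstein series},
Invent. Math. 150 (2002), 287--384.

\bibitem[Br]{Br} M. Brion, \emph{Homogeneous varieties under split solvable
algebraic groups}, Indag. Math. 32 (2021), arXiv:2101.12452.

\bibitem[CS]{CS} W. Casselman, J. Shalika, \emph{The unramified principal series
of $p$-adic groups II. The Whittaker function}, Compositio Math. 41 (1980),
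207--231.

\bibitem[FR]{FR} J. F{\ae}rgeman, S. Raskin, \emph{Non-vanishing of geometric
Whittaker coefficients for reductive groups}, arXiv:2207.02955.

\bibitem[FGV]{FGV} E. Frenkel, D. Gaitsgory, K. Vilonen, \emph{Whittaker patterns
in the geometry of moduli spaces of bundles on curves}, Ann. of Math. 153 (2001),
699--748.

\bibitem[Ga]{Ga} D. Gaitsgory, \emph{The local and global versions of the
Whittaker category}, arXiv:1811.02468.

\bibitem[GL]{GL} D. Gaitsgory, S. Lysenko, \emph{Metaplectic Whittaker category
and quantum groups: the ``small'' FLE}, arXiv:1903.02279.

\bibitem[Gi]{Gi} D. Ginzburg, \emph{Certain conjectures relating unipotent orbits
to automorphic representations}, Israel J. Math. 151 (2006), 323--355.

\bibitem[GRS]{GRS} D. Ginzburg, S. Rallis, D. Soudry, \emph{On Fourier
coefficients of automorphic forms of symplectic groups}, Manuscripta Math. 111
(2003), 1--16.

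\bibitem[L]{L} S. Lysenko, \emph{Fourier coefficients and a filtration on
$Shv(\Bun_G)$}, arXiv:2208.13500.

\bibitem[NT]{NT} D. Nadler, J. Taylor, \emph{The Whittaker functional is a
shifted microstalk}, arXiv:2206.09216.

\end{thebibliography}
\end{document}
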